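\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Monopolies and Welfare in Networked Markets:\\ A Short Proof of the Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider price competition among sellers who own the edges of a single-source single-sink network and have convex production costs. Anshelevich and Sekar proved that a market with $M$ monopoly edges has an equilibrium whose welfare is within a factor $1+M$ of the optimum when the inverse demand is log-concave, and within $1+\frac M2$ when it is concave, and that both factors are tight.

We give a short, self-contained proof of this theorem, including existence and tightness. The equilibrium flow is found by maximizing welfare minus $M$ times consumer surplus. A single convexity inequality then shows both that no monopoly wants to change its price and that little welfare is lost. The two demand classes share one proof, and the demand need not be differentiable.
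\end{abstract}

\section{Introduction}
Many markets mix substitutes with complements. A network describes such a market compactly:
\begin{itemize}
\item Each edge is a good, whose owner posts a price and pays a convex production cost.
\item Each infinitesimal buyer needs an $s$-$t$ path, and takes a cheapest one if it is worth its price to her.
\end{itemize}
A seller whose edge lies on all $s$-$t$ paths is a \emph{monopoly}. Monopolies charge markups, the markups add up along the path, and buyers leave the market. How much welfare can $M$ monopolies destroy? The main theorem of Anshelevich and Sekar~\cite[Theorem~4.2]{AS} says that for two broad classes of demand the loss is linear in $M$. Our aim is to prove this with as little machinery as possible.

\subsection{Our contributions}
The last step of the proof in~\cite{AS}, an integration, is already brief. The length lies in the results beneath it, and we replace these with two observations.

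\begin{enumerate}
\item \textbf{The equilibrium solves a maximization problem.} The original proof studies the minimum cost of a flow as a function of its size, shows that this function is convex and differentiable, and identifies its derivative. It then locates the equilibrium by an intermediate value argument, treats the boundary cases separately, and repeats the argument for demand with kinks. We instead maximize
\[
\text{welfare}\;-\;M\cdot\text{consumer surplus}
\]
over all flows. The first-order conditions are the equilibrium conditions (Lemma~\ref{lem:potential}). The minimum cost function never appears.

\item \textbf{Stability and efficiency come from one inequality.} The original proof has one lemma for price increases, one for price decreases, one for the hazard rate of demand net of marginal cost, and a separate geometric argument for concave demand. We use a single upper bound on the demand curve, with a parameter $k$ (Lemma~\ref{lem:envelope}). Setting $k=1$ rules out all deviations by a monopoly. Setting $k=M$ gives both welfare bounds.
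\end{enumerate}

The graph enters only through a short cut argument, and one example shows that both bounds are tight. Sections~\ref{sec:prelim}--\ref{sec:efficiency} contain the whole proof and rely only on calculus and elementary convexity. Section~\ref{sec:general}, which that proof does not need, relaxes the assumptions. We do not revisit the results of~\cite{AS} on uniqueness, arbitrary bundles or multiple sources.

\subsection{Related Work}
\noindent{\bf Price Competition in Networks.}
Chawla and Roughgarden~\cite{CR} and Chawla and Niu~\cite{CN} studied this game for sellers with limited supply, and related its efficiency to the number of monopolies. The model with production costs is due to Anshelevich and Sekar~\cite{AS}. So are the theorem, the pricing rule, the equilibrium condition, and the plan of comparing the lost welfare with the sellers' earnings. Our tight example is a rescaled, cost-free form of their two examples. Later papers on sellers of complements, such as~\cite{BBN,Hin}, treat different games, and we know of no other proof of the theorem.

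\medskip\noindent{\bf Cournot Competition.}
Both of our tools have ancestors in the theory of quantity competition. Bergstrom and Varian~\cite{BV} observed that a symmetric Cournot equilibrium maximizes a weighted sum of profit and consumer surplus; see also Slade~\cite{Slade}. With $n$ firms, their objective amounts to welfare minus $\frac1n$ times consumer surplus. Ours is the counterpart for $M$ sellers of complements, optimized over routes as well as quantity. Anderson and Renault~\cite{AR} bounded the ratio of deadweight loss to profit through the $\rho$-concavity of demand, and we borrow their idea of comparing demand with an extremal curve tangent at the equilibrium. Lemma~\ref{lem:envelope} itself is a tangent form of the familiar fact that a log-concave function minus a positive constant is log-concave where it is positive.

\section{Definitions and Preliminaries}\label{sec:prelim}
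We are given a finite directed graph with at least one path from a source $s$ to a sink $t\ne s$, and a population $T$ of buyers. Exactly $M$ edges are monopolies. We make two assumptions.
\begin{enumerate}
\item The inverse demand $\lambda:[0,T]\to[0,\infty)$ is continuous and non-increasing, and $\lambda(0)>0$.
\item Each cost $C_e$ is convex, non-decreasing and continuously differentiable, with derivative $c_e$, and $C_e(0)=c_e(0)=0$.
\end{enumerate}
These are the standing assumptions of~\cite{AS}, where $C_e(0)=0$ is implicit and the costs are twice differentiable. By convexity,
\begin{equation}\label{eq:cost}
C_e(y)-C_e(x)\ \ge\ c_e(x)\,(y-x)\qquad\text{for all }x,y\ge0 .
\end{equation}

\noindent{\bf Flows and Welfare.}
A \emph{flow} $\vec x$ gives each simple $s$-$t$ path $P$ an amount $x_P\ge0$, with \emph{size} $x=\sum_Px_P\le T$. The path $P$ is \emph{used} if $x_P>0$. Write $x_e=\sum_{P\ni e}x_P$ and $C(\vec x)=\sum_eC_e(x_e)$. The welfare and the consumer surplus are
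\[
W(\vec x)=\int_0^x\lambda(z)\,dz-C(\vec x),\qquad S(x)=\int_0^x\lambda(z)\,dz-x\lambda(x)\ \ge0 ,
\]
and $\OPT$ is the largest welfare of any flow. At a given flow $\vec x$, let $c(P)=\sum_{e\in P}c_e(x_e)$ be the marginal cost of the path $P$, and let $r=\min_Pc(P)\ge0$.

\medskip\noindent{\bf Nash Equilibrium Pricing.}
Fix prices $p_e\ge0$, and let $p$ be the price of a cheapest $s$-$t$ path. A flow is a \emph{best response} if it uses only cheapest paths, $\lambda(x)\ge p$ when $x>0$, and $\lambda(x)\le p$ when $x<T$. Seller $e$ earns $p_ex_e-C_e(x_e)$. Prices together with a best response form a \emph{Nash equilibrium} if no seller can earn more by changing its price, whichever best response follows.

\subsubsection*{The two classes of demand}
The demand has a \emph{monotone hazard rate} (MHR) if $\log\lambda$ is concave. Every concave demand is MHR. An MHR demand has one-sided derivatives $\lambda'_-(x)\ge\lambda'_+(x)$ at each $x>0$ with $\lambda(x)>0$, where we set $\lambda'_+(T)=-\infty$. To treat the classes together, define for real $u$
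\[
\varphi(u)=\begin{cases}\exp(-u)&\text{for the MHR class,}\\ \max\{1-u,0\}&\text{for the concave class,}\end{cases}
\qquad\quad \kappa=\int_0^\infty\varphi(u)\,du .
\]
Thus $\kappa=1$ and $\kappa=\frac12$, respectively. In both cases $\varphi$ is convex, $\varphi(0)=1$, and $0\le\varphi(u)\le\exp(-u)$. Hence
\begin{equation}\label{eq:phi}
(1+u)\,\varphi(u)\le1,\qquad\text{with equality only at }u=0 .
\end{equation}

\section{Existence of Equilibrium Prices}\label{sec:existence}
We start with the sellers who face competition.

\begin{lemma}\label{lem:cut}
Suppose that a flow $\vec x$ of positive size uses only cheapest paths, and that every non-monopoly $e$ has price $c_e(x_e)$. Then no non-monopoly gains by changing its price.
\end{lemma}
\begin{proof}
Let a non-monopoly $e=(a,b)$ change its price by $\delta$ and then sell $y$. By~\eqref{eq:cost} it gains at most $\delta y$. So suppose that $\delta>0$ and $y>0$. Then $e$ lies on a cheapest path after the increase. It follows that every path used by $\vec x$ contains $e$ and is still cheapest.

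Let $d(v)$ be the new price of a cheapest $s$-$v$ path, and let $U=\{v:d(v)\le d(a)\}$. Along a used path, $d$ grows by the price of each edge, and the price of $e$ is now positive. So the path is inside $U$ up to $a$ and outside $U$ from $b$ on. An edge without flow has price $0$ and cannot leave $U$. Thus $s\in U$, $t\notin U$, and $e$ is the only edge leaving $U$. This makes $e$ a monopoly, a contradiction.
\end{proof}

\begin{claim}\label{clm:zero}
If $M=0$, an optimal flow with the prices $c_e(x_e)$ is a Nash equilibrium.
\end{claim}
\begin{proof}
The flow has $x>0$ because $\lambda(0)>0=c_e(0)$. Rerouting, removing or adding a little flow cannot raise $W$. So each used path has $c(P)=r$, and $\lambda(x)\ge r$, with equality unless $x=T$. The flow is therefore a best response, and Lemma~\ref{lem:cut} applies to all sellers.
\end{proof}

Now let $M\ge1$. Given a flow $\vec x$, put
\[
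p=\lambda(x),\qquad \mu=\frac{p-r}{M},\qquad
p_e=\begin{cases}c_e(x_e)+\mu&\text{if $e$ is a monopoly,}\\ c_e(x_e)&\text{otherwise.}\end{cases}
\]
This is the pricing rule of~\cite{AS}, and $\mu$ is the markup of each monopoly. Call $\vec x$ \emph{balanced} if $x>0$, $p>0$, and
\begin{itemize}
\item[(B1)] every used path has $c(P)=r$;
\item[(B2)] $x|\lambda'_-(x)|\le\mu\le x|\lambda'_+(x)|$.
\end{itemize}
Condition (B1) is the optimality condition for a minimum cost flow of size $x$. For differentiable demand and $x<T$, condition (B2) reads $\lambda(x)-r=Mx|\lambda'(x)|$. So the equilibrium selected in~\cite[Corollary~3.3]{AS} is either optimal or balanced. Our bounds hold for every balanced flow, and hence for that equilibrium.

\begin{theorem}\label{thm:existence}
Let $\lambda$ be MHR and $M\ge1$. A balanced flow exists, and every balanced flow forms a Nash equilibrium with the prices above.
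\end{theorem}

The proof rests on the two observations from the introduction.

\begin{lemma}\label{lem:potential}
The function $\Phi(\vec x)=W(\vec x)-M\,S(x)$ has a maximizer among flows, and every maximizer is balanced.
\end{lemma}
\begin{proof}
The flows form a compact set on which $\Phi$ is continuous. Sending $\varepsilon$ along one path gives $\Phi=\varepsilon\lambda(0)+o(\varepsilon)$, so the maximum is positive. Since
\[
\Phi(\vec x)=x\lambda(x)-C(\vec x)-(M-1)S(x)\le x\lambda(x),
\]
a maximizer has $x>0$ and $p>0$. Rerouting flow changes only the term $C$, which gives (B1). As $S'_\pm(x)=x|\lambda'_\pm(x)|$, the one-sided derivatives of $\Phi$ in the variable $x_P$ of a used path are
\[
p-r-Mx|\lambda'_\pm(x)|=M\bigl(\mu-x|\lambda'_\pm(x)|\bigr).
\]
The left derivative is at least $0$, and the right derivative is at most $0$ unless $x=T$. This is (B2).
\end{proof}

\begin{lemma}\label{lem:envelope}
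If $\vec x$ is balanced, $1\le k\le M$ and $0\le y\le T$, then
\[
\lambda(y)-p+k\mu\ \le\ k\mu\;\varphi\Bigl(\frac{y-x}{kx}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $u=(y-x)/x$. By (B2), the slope $-\mu/x$ lies between $\lambda'_+(x)$ and $\lambda'_-(x)$. A concave function lies below its supporting lines, so $\lambda(y)\le p-\mu u$ in the concave case and $\log\lambda(y)\le\log p-\mu u/p$ in the MHR case. Either way,
\begin{equation}\label{eq:tangent}
\lambda(y)\le p\,\varphi(\mu u/p).
\end{equation}
The number $\theta=k\mu/p$ lies in $[0,1]$, because $0\le k\mu\le p-r$. By the convexity of $\varphi$,
\[
p\,\varphi(\mu u/p)=p\,\varphi\bigl(\theta\cdot u/k\bigr)\le p\bigl(1-\theta+\theta\varphi(u/k)\bigr)=p-k\mu+k\mu\,\varphi(u/k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Lemma~\ref{lem:potential} supplies a balanced flow. At any balanced flow the prices are non-negative, and a path $P$ costs $c(P)+M\mu\ge p=\lambda(x)$, with equality if it is used. So the flow is a best response, and Lemma~\ref{lem:cut} covers the non-monopolies.

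Let a monopoly change its price by $\delta$, in either direction, and then sell $y$. By~\eqref{eq:cost} it gains at most $(\mu+\delta)y-\mu x$, so we may assume $y>0$. The new flow has size $y$ and the cheapest path now costs $p+\delta$, whence $\delta\le\lambda(y)-p$. Write $y=(1+u)x$. Lemma~\ref{lem:envelope} with $k=1$ and~\eqref{eq:phi} give
\[
(\mu+\delta)\,y\ \le\ (\lambda(y)-p+\mu)\,y\ \le\ \mu x\,(1+u)\varphi(u)\ \le\ \mu x.\qedhere
\]
\end{proof}

\section{Effects of Monopolies on the Efficiency of Equilibrium}\label{sec:efficiency}
\subsection*{Main Result: MHR and Concave Demand}

\begin{theorem}[Anshelevich and Sekar]\label{thm:main}
The equilibria of Section~\ref{sec:existence} satisfy
\begin{itemize}
\item $\OPT\le(1+\frac M2)\,W(\vec x)$ if $\lambda$ is concave;
\item $\OPT\le(1+M)\,W(\vec x)$ if $\lambda$ is MHR.
\end{itemize}
Both factors are tight for every $M$, even for the best Nash equilibrium.
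\end{theorem}
\begin{proof}
Claim~\ref{clm:zero} settles $M=0$, so let $M\ge1$ and let $\vec x$ be balanced. For any flow $\vec y$ of size $y$, inequality~\eqref{eq:cost} and (B1) give
\[
C(\vec y)-C(\vec x)\ \ge\ \sum_ec_e(x_e)(y_e-x_e)=\sum_Pc(P)(y_P-x_P)\ \ge\ r\,(y-x),
\]
and therefore
\begin{equation}\label{eq:compare}
W(\vec y)-W(\vec x)\le\int_x^y(\lambda(z)-r)\,dz .
\end{equation}
On $[0,x]$ we have $\lambda(z)-r\ge M\mu\ge0$. So the right side of~\eqref{eq:compare} is at most $0$ for $y\le x$, and the choice $\vec y=0$ gives $W(\vec x)\ge M\mu x$. For $y>x$, apply Lemma~\ref{lem:envelope} with $k=M$, noting that $p-M\mu=r$:
\[
W(\vec y)-W(\vec x)\ \le\ \int_x^\infty M\mu\;\varphi\Bigl(\frac{z-x}{Mx}\Bigr)dz=\kappa M\cdot M\mu x\ \le\ \kappa M\cdot W(\vec x).
\]
Thus $\OPT\le(1+\kappa M)W(\vec x)$, which proves both bounds.

\medskip\noindent\textbf{Tight Example.}
Take a path of $M$ edges with no production costs, and let
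\[
\lambda(z)=\min\Bigl\{1,\ \varphi\Bigl(\frac{z-1}{M}\Bigr)\Bigr\},
\]
with $T=M+1$ in the concave case and $T=\infty$ in the MHR case. (The finiteness of $T$ was needed only to find a maximizer.) Then $\OPT=1+\kappa M$. The flow of size $1$ is balanced, with $\mu=1/M$, and has welfare $1$.

No equilibrium does better. Consider prices with a best response of size $x>1$, and put $v=(x-1)/M$. The path costs some $p\le\varphi(v)$, so some seller charges $q\le\varphi(v)/M$ and earns $qx$. If it raises its price by $1-p$, the flow of size $1$ becomes a best response. By~\eqref{eq:phi}, the seller then earns
\[
q+1-p\ \ge\ q+1-\varphi(v)\ >\ q+v\,\varphi(v)\ \ge\ qx.\qedhere
\]
\end{proof}

Neither the infinite population nor the kink is essential to tightness. With a finite $T>1$, the MHR example has ratio $1+M\bigl(1-\exp(-\frac{T-1}{M})\bigr)$, which tends to $1+M$; the example in~\cite{AS} is also such a limit. To remove the kink, replace $\lambda$ on $[0,1]$ by $1+\frac{1-z^n}{nM}$ and let $n\to\infty$. This demand is continuously differentiable and stays in its class. The same deviation excludes $x>1$, so every equilibrium has welfare at most $1+\frac1{nM}$, while $\OPT$ does not decrease.

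\subsection*{Between the Two Classes}
Other choices of $\varphi$ interpolate between the two bounds.

\begin{corollary}
If $\lambda^\rho$ is concave for some $0<\rho\le1$, then Theorem~\ref{thm:main} holds with the tight factor $1+\frac{M}{1+\rho}$.
\end{corollary}
\begin{proof}
Such a demand is MHR. Take $\varphi(u)=\max\{1-\rho u,0\}^{1/\rho}$. This function is convex, has $\varphi(0)=1$ and $\varphi(u)\le\exp(-u)$, and gives $\kappa=1/(1+\rho)$. A supporting line of $\lambda^\rho$ yields $\lambda(y)^\rho\le p^\rho(1-\rho\mu u/p)$, and hence~\eqref{eq:tangent}. The rest is unchanged, with $T=1+M/\rho$ in the example.
\end{proof}
For $\rho=1/\alpha$, this contains the bound $1+M\frac{\alpha}{\alpha+1}$ that~\cite[Theorem~4.3]{AS} obtains for $\lambda(x)=\lambda_0(1-x)^\alpha$ by a separate calculation.

\section{More General Demand and Costs}\label{sec:general}
The same argument recovers two further results of~\cite{AS}: existence under monotone price elasticity, and the extension to costs with kinks. The proofs are in Appendix~\ref{app}.

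\begin{claim}\label{clm:mpe}
Theorem~\ref{thm:existence} holds for every continuously differentiable $\lambda$ such that $x|\lambda'(x)|/\lambda(x)$ is non-decreasing where $\lambda>0$.
\end{claim}

\begin{claim}\label{clm:kinks}
Suppose that each $C_e$ is only finite, convex and non-decreasing, with value $0$ and right derivative $0$ at the origin. Then Claim~\ref{clm:zero} and Theorems~\ref{thm:existence} and~\ref{thm:main} hold with suitable subgradients in place of the numbers $c_e(x_e)$.
\end{claim}

\section{Conclusions and Future Work}
The proof shows where the factor $M$ comes from. A single monopoly weighs its own markup $\mu$ against the buyers it would lose, while welfare depends on the total markup $M\mu$. Lemma~\ref{lem:envelope} says that passing from the first margin to the second stretches the bounding curve by a factor $M$ in both directions. The bound on the lost welfare is therefore $\kappa M^2\mu x$, against a retained welfare of at least $M\mu x$. It would be interesting to find a similar maximization principle for arbitrary bundles, where the set of sellers with monopoly power depends on the allocation.

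\begin{thebibliography}{99}
\bibitem{AR} S.~P. Anderson and R.~Renault. Efficiency and surplus bounds in Cournot competition. \emph{Journal of Economic Theory}, 113:253--264, 2003.
\bibitem{AS} E.~Anshelevich and S.~Sekar. Price competition in networked markets: How do monopolies impact social welfare? In \emph{WINE 2015}, LNCS 9470, pages 16--30. Statement numbers refer to the full version, arXiv:1410.1113.
\bibitem{BBN} M.~Babaioff, L.~Blumrosen, and N.~Nisan. Selling complementary goods: Dynamics, efficiency and revenue. arXiv:1706.00219, 2017.
\bibitem{BV} T.~C. Bergstrom and H.~R. Varian. Two remarks on Cournot equilibria. \emph{Economics Letters}, 19:5--8, 1985.
\bibitem{CN} S.~Chawla and F.~Niu. The price of anarchy in Bertrand games. In \emph{EC 2009}, pages 305--314.
\bibitem{CR} S.~Chawla and T.~Roughgarden. Bertrand competition in networks. In \emph{SAGT 2008}, pages 70--82.
\bibitem{Hin} T.~Hinnosaar. Price setting on a network. arXiv:1904.06757, 2019.
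\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{Slade} M.~E. Slade. What does an oligopoly maximize? \emph{Journal of Industrial Economics}, 42:45--61, 1994.
\end{thebibliography}

\appendix
\section{Proofs from Section~\ref{sec:general}}\label{app}

\begin{proof}[Proof of Claim~\ref{clm:mpe}]
Lemma~\ref{lem:potential} uses only the existence of one-sided derivatives. By hypothesis, $\log\lambda$ is a concave function of $\log x$, and by (B2) it has a supporting line of slope $-\mu/p\in[-1,0]$ at a balanced flow. For $y>0$, the weighted AM--GM inequality gives
\[
\lambda(y)\le p\,(x/y)^{\mu/p}\le p-\mu+\mu x/y .
\]
Thus $(\lambda(y)-p+\mu)y\le\mu x$, which is all that the proof of Theorem~\ref{thm:existence} needs from Lemma~\ref{lem:envelope}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:kinks}]
Extend each $C_e$ by zero to negative arguments. Any subgradient $g_e$ at $x_e$ is non-negative, satisfies~\eqref{eq:cost}, and vanishes if $x_e=0$. Apart from the first-order conditions, we used nothing else about $c_e(x_e)$. It remains to choose subgradients for which those conditions hold.

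Write $\Phi(\vec y)=F(y)-C(\vec y)$ and let $\vec x$ be a maximizer. As before, $x>0$, and $p=\lambda(x)>0$ if $M\ge1$. The one-sided derivatives of $F$ at $x$ are $F'_\pm=p-Mx|\lambda'_\pm(x)|$, read as $p$ when $M=0$. Here $F'_-\ge0$, since removing flow raises neither $\Phi$ nor $C$. If $x=T$, redefine $F'_+=F'_-$. Then
\[
\ell(y)=\min\{F'_-\cdot(y-x),\ F'_+\cdot(y-x)\}
\]
is concave and agrees with $F(y)-F(x)$ to first order at $x$. So the convex function $C(\vec y)-\ell(y)$ has no feasible descent direction at $\vec x$, and $\vec x$ minimizes it among flows.

We use a standard fact~\cite[Theorems~23.8, 23.9 and~27.4]{Roc}: if a point minimizes a sum of finite convex functions of linear forms over a convex set, then each function has a subgradient there such that the point also minimizes the linearized sum. This gives subgradients $g_e$ and a number $\sigma\in[F'_+,F'_-]$ such that $\vec x$ minimizes $\sum_eg_ey_e-\sigma y$ among flows. Hence every used path attains $r=\min_P\sum_{e\in P}g_e$, which is (B1). Moreover $r\le\sigma$, with equality unless $x=T$. For $M\ge1$ this implies (B2), and for $M=0$ it is the condition used in Claim~\ref{clm:zero}.
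\end{proof}

\end{document}
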